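\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{CC}
\newcommand{\PCC}{PCC}
\newcommand{\zo}{\{0,1\}}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Rounds in Individual Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhrman, Klauck, Vereshchagin and Vit\'anyi found individual inputs on which
two-way communication is exponentially cheaper than one-way communication.
We show that for partial protocols the gap can be constant versus linear in
the input length, and that such a gap separates any two consecutive numbers
of rounds. We locate the protocol complexity at which rounds can be saved,
and give nearly matching bounds on the largest gap for both total and
partial protocols.
\end{abstract}

\section{Introduction}
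Alice holds a string $x$, Bob holds a string $y$, both of length $n$, and
Alice has to learn $y$. This is the problem of computing the identity function.
Buhrman, Klauck, Vereshchagin and Vit\'anyi \cite{BKVV} proposed to measure
the communication needed for one given pair $(x,y)$. A protocol could simply
contain $y$, so one bounds its plain Kolmogorov complexity $C(P|n)$
\cite{LV}. Write $\PCC^s_r(x,y)$ for the least number of bits with which a
deterministic protocol of complexity at most $s$ delivers $y$ on this pair in
at most $r$ rounds. On other pairs the protocol may err or get stuck.
Write $\CC^s_r(x,y)$ if it may err but must always terminate. One round
means one-way communication from Bob to Alice, and we omit $r$ when the
number of rounds is unrestricted. We ask how much an additional round can save.

{\bf Results and Related Work:}
For protocols that are correct on all inputs, interaction saves nothing
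\cite[Theorem 4]{BKVV}. Otherwise it does help. By
\cite[Theorem 8]{BKVV}, for $k\ge s+l2^s$ there are $x,y$ of length
$n=(2^s+1)k$ with
\begin{equation}\label{eq.old}
\CC^{O(1)}_2(x,y)\le 2^s\log(2k),\qquad \PCC^s_1(x,y)\ge l .
\end{equation}
The one-way bound here is about $n/4^s$. The gap is exponential at best, and
it vanishes when $s$ reaches $\frac13\log n$. We know of no later improvement
of \eqref{eq.old}.

Our main result, Theorem~\ref{th.main}, gives for all $n,r,s$ a pair with
\begin{equation}\label{eq.new}
\PCC^{O(1)}_{r+1}(x,y)\le c+O(\log c),\qquad
\PCC^s_r(x,y)\ge n/2^{s+2}-O(c\log c),
\end{equation}
where $c=(r+1)(s+2+\lceil\log(r+1)\rceil)$. For $r=1$ the two-way cost is
$2s+O(\log s)$, independently of $n$, and the one-way bound has $2^s$ in
place of $4^s$. For fixed $r$ and $s$, one more round reduces the
communication from $\Omega(n)$ to a constant. Both bounds in \eqref{eq.new}
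are optimal up to changing $s$ by $O(\log c)$, apart from the additive term
$O(c\log c)$.

The theorem applies to every order in which the parties may speak. It shows
that, in general, the only way to save rounds without a large increase in
communication is to hard-wire part of the conversation into the protocol.
For example, complexity $c/2+O(\log c)$ always suffices to make a $c$-bit
conversation one-way, while complexity $(1/2-\varepsilon)c$ may not suffice
even if $o(c)$ rounds are allowed.

The cheap protocol in \eqref{eq.new} is partial, and this is necessary.
For total protocols, the exact setting of \eqref{eq.old}, we reduce the
two-way cost to $\log n+O(\log\log n)$ for every $s$, while keeping the
one-way bound $\Omega(n/4^s)$ (Theorem~\ref{th.total}). We show that this is
nearly the largest possible gap (Theorem~\ref{th.totalupper}).
Both separations extend to help bits, which strengthens
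\cite[Theorem 9]{BKVV}.

The closest later work is that of Buhrman, Kouck\'y and Vereshchagin
\cite{BKV}, who trade rounds against communication for \emph{randomized}
individual complexity. In worst-case communication complexity, pointer
chasing gives a round hierarchy \cite{NW}. The gaps there are at most
exponential, because Bob can send his whole strategy. A partial protocol
does not let him compute that strategy. For the worst-case problem of
learning $y$, Orlitsky \cite{Or} proved that two messages are optimal
within a factor of four; see also \cite{ZX}.

We use several earlier ideas. Theorem~\ref{th.total} combines the pigeonhole
argument of \cite{BKVV} with separating hash families, as in \cite{FK,Or}.
The one-way upper bounds adapt Muchnik's theorem \cite{Mu} and its proof by
on-line matching \cite{MRS} to a small number of hash functions; related
trade-offs are studied in \cite{BMVZ,BZ}. The main proof is a game against an
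enumeration of all simple protocols, a method described in \cite{MMSV}.
Passing to a rectangle on which a message is constant is the basic step of
round elimination \cite{MNSW}. The new ingredients are the use of the
conversation as a clock for the enumeration, and a count of how many inputs
a protocol with few rounds can serve against that clock.

\section{The identity function with few rounds}
We use the model of \cite{BKVV}. A \emph{partial protocol} for length $n$ is
a pair of programs. Each receives its party's input and the conversation so
far. It may tell the party to send a given bit, to wait, or to stop (Alice
stops with an output), or it may run forever. If at some conversation one
party sends on some input, then at that conversation the other party must
wait on every input. The protocol is \emph{total} if Alice produces an output
on every pair. By running a total protocol on all pairs we can compute its
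finite protocol tree \cite{KN}.

Logarithms are binary. Inside $O(\cdot)$ we read $\log c$ as $\log(c+2)$.
The constants in $O(\cdot)$ are absolute.

\begin{definition}
\rm
The \emph{pattern} of a conversation is the word over $\{A,B\}$ that names
the sender of each bit. The number of \emph{rounds} of a word is the number
of its maximal runs of equal letters, not counting a final run of $A$'s.
We let $\PCC^s_r(x,y)$ be the least length of a conversation with at most $r$
rounds after which Alice outputs $y$ on $(x,y)$, over all partial protocols
of complexity at most $s$. For total protocols we write $\CC^s_r(x,y)$.
\end{definition}

A final message of Alice is not counted as a round because it cannot help her.
Put $L_k=B$ for odd $k$ and $L_k=A$ for even $k$. A word has at most $r$
rounds exactly when it lies in $L_r^*L_{r-1}^*\cdots L_0^*$.
A \emph{cut} of $w$ is a factorization $w=v_rv_{r-1}\dots v_0$ into possibly
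empty factors. A letter of $v_k$ is \emph{misplaced} if it differs from $L_k$.
Let $d_r(w)$ be the least number of misplaced letters in a cut. Equivalently,
it is the least number of letters to delete from $w$ to leave at most $r$
rounds.

We begin with four simple facts. The first is a normal form used in all our
lower bounds. Fix $n$ and $r,l\ge1$. A \emph{scheme} is a tuple of partial
computable functions $\phi_r,\dots,\phi_0$. For $k=r,\dots,1$, the party
$L_k$, holding input $z$, sends the possibly empty message
$M_k=\phi_k(z,M_r,\dots,M_{k+1})$. A message is undefined if it would bring
the total length to $l$ or more. The scheme \emph{solves} $(x,y)$ if all
messages are defined and $\phi_0(x,M_r,\dots,M_1)=y$.

\medskip
(1) From $n,r,l,s$ one can compute a list of fewer than $2^{s+1}$ schemes
such that every pair with $\PCC^s_r(x,y)<l$ is solved by one of them.\\
To see this, take one scheme for each description of length at most $s$.
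To compute a message, the party obtains the described protocol and follows
it from the concatenation of the earlier messages. It collects bits for as
long as it is told to send, and ends the message at any other instruction.
Bob also ends his message if a parallel search finds an input on which Alice
outputs at the current conversation; this cannot happen where he is told to
send. To compute $\phi_0$, Alice follows her program until it outputs.
Every successful run with at most $r$ rounds and fewer than $l$ bits is
reproduced in this way.

\medskip
(2) Suppose a protocol $P$ of complexity $\alpha$ outputs $y$ on $(x,y)$
after a conversation with pattern $w$ of length $c$. Then, for $r\ge1$,
\[
\PCC_r^{\alpha+d_r(w)+O(r\log c)}(x,y)\le c .
\]
Take an optimal cut. Hard-wire $P$, the lengths of the factors, and the bits
sent at the misplaced positions of each factor. For $k=r,\dots,0$, the party
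$L_k$ simulates the next $|v_k|$ bits of the conversation alone, using a
hard-wired bit whenever it is told to wait. If $k\ge1$, it sends these bits.
At the end Alice knows the whole conversation, and hence $y$.
Note that $d_1(w)\le c/2$, since we may take $v_1=w$ or $v_0=w$.

\medskip
(3) If the word $w$ in (2) has $r+1$ rounds, then
$\PCC_r^{\alpha+c/(r+1)+O(\log c)}(x,y)\le c$.\\
Hard-wire the shortest of the $r+1$ messages and its position. Both parties
insert it into the conversation without sending it.

\medskip
(4) If $\CC^\alpha(x,y)\le c$, then $\CC_2^{\alpha+O(\log c)}(x,y)\le4c+4$.\\
This is Orlitsky's argument \cite{Or}. Bob's behaviour during the first $c$
bits is a table of fewer than $2^c$ bits. For each input of Alice, fewer than
$K=2^{c+1}$ inputs of Bob are delivered correctly within $c$ bits, and they
have distinct tables. A random map from tables to $K^2$ values is injective
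on a given set of fewer than $K$ tables with probability at least $1/2$.
There are at most $2^{2^cK}$ such sets, so some list of $2^cK+1$ maps
contains an injective one for each set. Alice names a suitable map and Bob
returns its value, using $2c+2$ bits each.

\section{Partially correct total protocols}
By (4), total protocols gain at most a constant factor from rounds beyond the
second. It remains to compare one round with two.

\subsection{Two-way is exponentially better than one-way}

\begin{theorem}\label{th.total}
For all $n,c,s$ with $2^c\le n$ there are $x,y$ of length $n$ such that
\[
\CC^{O(1)}_2(x,y)\le c+O(\log c),\qquad \PCC^s_1(x,y)\ge2^{c-2s-5}-2 .
\]
\end{theorem}

\begin{proof}
Put $D=2^{s+1}$, $m=2^{c-s-4}$ and $l=m/D-2$. If $l\le0$, take $x=y$.
So assume that $l>0$, and hence $c\ge2s+7$.

We claim that there are functions
$g_1,\dots,g_{2m}\colon\zo^m\to\{1,\dots,4D\}$ such that on every set of $3D$
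strings some $g_i$ takes at least $D$ values. A random function takes fewer
than $D$ values on a given such set with probability at most
$2^{4D}4^{-3D}=2^{-2D}$. So $2m$ independent functions all fail with
probability at most $2^{-4Dm}$, whereas there are at most $2^{3Dm}$ sets.
Fix the first suitable family; it is computable from $c$ and $s$.

Take the fewer than $D$ one-round schemes of (1). Classify the strings
$z\in\zo^m$ by the list of messages that Bob sends in these schemes on input
$z0\dots0$, treating ``undefined'' as one more value. There are at most
$2^{lD}$ classes, so one of them has at least $2^{m-lD}=4^D\ge3D$ members.
This class contains strings $z_1,\dots,z_D$ on which some $g_i$ is injective.
Let
\[
x=1^c0\,1^s0\,z_1\dots z_D\,0\dots0,\qquad y_j=z_j0\dots0 .
\]
These can be given length $n$, since $Dm=2^c/8$ and $c+s+2\le2^c/2$.
In each scheme, Bob's message is the same on all the $y_j$, or undefined on
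all of them. So each scheme solves at most one of the $D$ pairs $(x,y_j)$.
Some pair is solved by no scheme, and we take it as $(x,y)$.

In the two-way protocol, Alice sends $c$ and $s$ in a self-delimiting code,
followed by an index $i$ such that $g_i$ is injective on her list. The index
takes $c-s-3$ bits. Bob replies with the value of $g_i$ on his first $m$
bits, which takes $s+3$ bits and identifies $y$. If Alice's input has no such
form, she sends a fixed legal message. If the reply matches nothing on her
list, she outputs $x$. This protocol is total and computable from $n$.
\end{proof}

\begin{corollary}
For all $n,s$ there are $x,y$ of length $n$ with
$\CC_2^{O(1)}(x,y)\le\log n+O(\log\log n)$ and
$\PCC^s_1(x,y)\ge n/2^{2s+6}-2$.
\end{corollary}

Here we took $c=\lfloor\log n\rfloor$. The gap stays exponential for all
$s\le(1/2-\varepsilon)\log n$. For example, at $s=\frac14\log n$ the one-way
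bound is $\Omega(\sqrt n)$, and the two-way cost in \eqref{eq.old} is of order
$n^{1/4}\log n$.

\subsection{The gap cannot be much larger}
We need a standard estimate for random hashing. Let $s\ge1$ and $D=2^s$.
Given functions $h_1,\dots,h_D\colon\zo^n\to\zo^{k+e}$ and a set
$T\subseteq\zo^n$, put
\[
\Gamma(T)=\{(i,h_i(z)) : z\in T,\ 1\le i\le D\}.
\]

\begin{lemma}\label{lem.hash}
Let $|T|=t\le2^k$, and choose the $h_i$ uniformly and independently.
The probability that $|\Gamma(T)|<t$ is at most $2^{t(s+k-e(D-1))}$,
and it is zero if $t\le D$.
\end{lemma}

\begin{proof}
There are at most $2^{t(s+k+e)}$ sets of $t$ pairs $(i,h)$. Each of the $Dt$
independent pairs $(i,h_i(z))$ falls into a given such set with probability
at most $t/2^{k+e}\le2^{-e}$. This gives the bound. The last assertion holds
because $|\Gamma(T)|\ge D$ for nonempty $T$.
\end{proof}

\begin{theorem}\label{th.totalupper}
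If $\CC^\alpha(x,y)\le c$ and $s\ge1$, then
\[
\CC_1^{\alpha+s+O(\log(c+s))}(x,y)\le\frac{\min\{2n,\ s2^c\}}{4^s}+3c+6 .
\]
\end{theorem}

\begin{proof}
Let $P$ be a total protocol witnessing the assumption. We give one protocol
for each term of the minimum. In both, Alice outputs her own input if the
procedure fails, so both are total.

For the first term, let $V_{x'}$ be the set of $n$-bit strings that Alice can
output on input $x'$ after at most $c$ bits. It is computable from $P,c,x'$
and has fewer than $2^k$ elements, where $k=c+1$. Put
$e=\lceil(n/D+s+2k+1)/(D-1)\rceil$. By Lemma~\ref{lem.hash}, the probability
that $|\Gamma(T)|<|T|$ for some $x'$ and some $T\subseteq V_{x'}$ is at most
\[
\sum_{D<t\le2^k}2^n2^{kt}2^{t(s+k-e(D-1))}
\le\sum_{D<t\le2^k}2^{n-tn/D-t}<1 .
\]
Fix the first family for which this does not happen. By Hall's theorem, the
elements $z$ of each $V_{x'}$ can be matched to distinct pairs $(i,h_i(z))$.
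Alice computes the first such matching for her input. Hard-wire $P,c,s$ and
the index $i$ used for $y$ in the matching of $V_x$. Bob sends $h_i(y)$, and
Alice outputs the string matched to $(i,h_i(y))$. Since $D-1\ge D/2$, the
message has length $k+e\le2n/4^s+3c+6$.

For the second term, suppose that on $(x,y)$ Alice sends $a$ bits and Bob
sends $b$ bits. If $b\le s$, hard-wire Bob's bits; no communication is needed.
Otherwise hard-wire $a$, $b$ and the first $a'=\min\{a,s\}$ bits of Alice.
For each of the $2^{a-a'}$ ways to complete Alice's bits, Bob follows the tree
of $P$ and records his first $b$ replies, padded with zeros if there are
fewer. He sends this table. Each reply depends only on his input and on
Alice's earlier bits. So Alice can simulate the true conversation, reading
each reply from any row that agrees with her bits so far. As $b2^{-b}$ is
nonincreasing for integers $b\ge1$, the length of the table is
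\[
b2^{a-a'}\le\max\{b,\ b2^{c-b-s}\}\le c+s2^{c-2s}. \qedhere
\]
\end{proof}

Together, the two theorems show that a total protocol with $c$ bits can force
one-way cost about $\min\{n,2^c\}/4^s$ at complexity $s$, and no more. This
holds up to changing $c$ and $s$ by $O(\log(c+s))$ and adding $O(c)$ to the cost.

\section{Partial protocols}

\subsection{Every round helps}

\begin{definition}
\rm
For a word $w$ over $\{A,B\}$, let $S_k(w)$ be the number of sets of positions
on which $w$ spells a word with at most $k$ rounds. The empty set is counted.
\end{definition}

Clearly $S_k(w)$ is nondecreasing in $k$, it equals $1$ for the empty word,
and $S_0(w)=2^a$ if $w$ has $a$ letters $A$. Splitting the sets according to
whether they contain the first position, we get for $k\ge1$
\begin{equation}\label{eq.rec}
S_k(L_kv)=2S_k(v),\qquad S_k(L_{k-1}v)=S_k(v)+S_{k-1}(v).
\end{equation}

\begin{theorem}\label{th.main}
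Let $w$ be a word of length $c$, and let $r\ge1$ and $s\ge0$ satisfy
$S_r(w)\le2^{c-s-2}$. Let $n$ be such that
\[
l=\lfloor n/2^{s+2}\rfloor-c(\lceil\log c\rceil+3)
\]
is positive. Then there are $x,y$ of length $n$, both beginning with
$1^c0\,w\,1^r0\,1^s0$, such that
\begin{enumerate}
\item[(a)] a partial protocol computable from $n,w,r,s$ outputs $y$ on
$(x,y)$ after a conversation with pattern $w$;
\item[(b)] $\PCC^s_r(x,y)\ge l$.
\end{enumerate}
\end{theorem}

The idea is easiest to see for $r=1$ and $w=A^qB^q$. Alice's message is the
number of a stage. At each stage we divide Bob's inputs into groups on which
all schemes have so far behaved alike, and give each group a fresh input for
Alice. Bob's reply is his position in the group. We then wait until the
schemes have solved all these pairs. A scheme that has already produced its
message on a group can solve only one member. A scheme that produces it during
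the stage may solve them all, but it can do this only once for each input of
Bob. If there are many more stages and group members than schemes, we wait
forever at some stage. The general proof nests this construction once for
every letter of $w$.

\begin{proof}
Put $D=2^{s+1}$ and take the fewer than $D$ schemes of (1). Enumerate the
graphs of all their functions on $n$-bit inputs. At time $0$ nothing has
appeared, and each value appears at some finite time. The hypothesis implies
$r<c$ and $s\le c-2$, so the prescribed prefix has length at most $4c$.

\medskip\noindent
\emph{Records.}
A \emph{record} of a scheme is a sequence $\sigma=(M_r,\dots,M_{k+1})$ of
messages of total length less than $l$, where $0\le k\le r$. We say that it
has $k$ messages left. It is \emph{valid} on a nonempty rectangle $X\times Y$
at time $\tau$ if, by that time, these have appeared as the first messages of
the scheme on every pair in $X\times Y$. The \emph{speaker's side} is $X$ if
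$L_k=A$ and $Y$ if $L_k=B$. A valid record is \emph{stalled} if $k=0$, or if
$\phi_k(z,\sigma)$ has not yet appeared for any $z$ on the speaker's side.
Both properties pass to nonempty subrectangles, and validity persists in time.

Let $\Sigma$ denote a tuple of records, one for each scheme. We call it valid
or stalled if all its records are. Let $\|\Sigma\|$ be the sum of $2|M|+2$
over all messages $M$ in these records. Then
$\|\Sigma\|\le\Lambda$, where $\Lambda=2D(l+r)$.

\medskip\noindent
\emph{Claim 1.} If $\Sigma$ is valid on $X\times Y$ at time $\tau$, we can
effectively find $X'\subseteq X$, $Y'\subseteq Y$ and a tuple $\Sigma'$ of
extensions of its records such that $\Sigma'$ is stalled on $X'\times Y'$ at
time $\tau$, and
\[
|X'|/|X|,\ |Y'|/|Y|\ \ge\ 2^{-D-\|\Sigma'\|+\|\Sigma\|}.
\]

Treat the schemes one after another. If the current record has a message left,
classify the inputs on the speaker's side by the next message as known at
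time $\tau$. Give the outcome ``not yet known'' weight $1/2$, and the outcome
$M$ weight $2^{-2|M|-2}$. The weights sum to at most $1$, so some outcome
occurs on a fraction of the inputs that is at least its weight. Keep only
those inputs. If the outcome is a message, append it to the record and repeat.
Otherwise the record is stalled. Multiplying the fractions proves the claim.

\medskip\noindent
\emph{Blocks.}
Put $K=c2^{D+1}$. Let $a_i$ and $b_i$ be the numbers of $A$'s and $B$'s in
$w_{i+1}\dots w_c$. A \emph{block} of depth $i$ is a triple $(X,Y,\Sigma)$ with
\[
|X|=2^{a_i}m,\qquad|Y|=2^{b_i}m,\qquad
m=K^{c-i}2^{\Lambda-\|\Sigma\|}.
\]
The integer $m$ is its \emph{size}. We will attach blocks of depth $|u|$ to
nodes $u$ of the full binary tree of depth $c$. The blocks at any one node
will have pairwise disjoint $X$-sides and pairwise disjoint $Y$-sides.

The root gets one block, with empty records and size $m_0=K^c2^\Lambda$.
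It is stalled at time $0$. Its sides can be chosen among the $n$-bit strings
with the prescribed prefix, because $D\ge2$ and $r<c$ give
\begin{equation}\label{eq.room}
\begin{aligned}
4c+\log(2^cm_0)&=6c+c\log c+cD+2Dr+2Dl\\
&\le2D\bigl(l+c(\lceil\log c\rceil+3)\bigr)\le n .
\end{aligned}
\end{equation}

\medskip\noindent
\emph{The construction.}
We visit the tree in depth-first order, starting at time $0$. Time advances
only at the leaves. When the visit to a node begins, its blocks are stalled.

At a node $u$ of depth $i<c$, split one side of each block into equal halves,
numbered $0$ and $1$. Split the $X$-side if $w_{i+1}=A$ and the $Y$-side if
$w_{i+1}=B$. Then form the blocks at $u0$ and visit $u0$. When that visit is
over, form the blocks at $u1$ and visit $u1$.

The blocks at a child $ue$ are formed as follows. Take a block $(X,Y,\Sigma)$
of size $m$ at $u$, and replace its split side by half number $e$. The sides
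now have $2^{a_{i+1}}m$ and $2^{b_{i+1}}m$ elements. We carve
\emph{sub-blocks} out of them one at a time. At every step the unused parts
have $2^{a_{i+1}}m^*$ and $2^{b_{i+1}}m^*$ elements, where $m^*$ is $m$ minus
the total size carved out. As long as $m^*\ge m/(2c)$, apply Claim~1 to the
unused parts at the current time. Since
\[
2^{-D-\|\Sigma'\|+\|\Sigma\|}\cdot\frac m{2c}
=K^{c-i-1}2^{\Lambda-\|\Sigma'\|},
\]
we can trim the resulting sets to a stalled block of depth $i+1$ with records
$\Sigma'$. When the carving ends, the sub-blocks at $ue$ have total size more
than $(1-1/(2c))m$. The required disjointness is preserved.

At a leaf, each block has $|X|=|Y|=m$. Pair the elements of $X$ with those of
$Y$ in lexicographic order. Then advance time until every pair created at this
leaf is seen to be solved by some scheme, and \emph{charge} the pair to one
such scheme. If this never happens, the construction stays at this leaf
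forever. The whole construction is computable from $n,w,r,s$.

\medskip\noindent
\emph{The protocol.}
At a conversation $u$ of length $i<c$, the party other than $w_{i+1}$ waits.
The party $w_{i+1}$ simulates the construction until $u$ is reached, finds the
block at $u$ containing its input, and sends the number of the half in which
the input lies. At a conversation $u$ of length $c$, Bob stops. Alice simulates
the construction until the pairs at $u$ are created, and outputs the partner
of her input. If a search fails, no instruction is given.

On a pair created at a leaf $u$, this protocol has conversation $u$ and
outputs Bob's input. So every created pair satisfies (a). It also follows that
no pair is created twice. If the construction stays at some leaf forever,
one of the finitely many pairs created there is solved by no scheme, and
satisfies (b) by (1). It remains to show that the construction cannot finish.

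\medskip\noindent
\emph{Counting.}
Suppose that it finishes. Fix a scheme $Q=(\phi_r,\dots,\phi_0)$. For a block
$\mathcal B$, let $N(\mathcal B)$ be the number of pairs charged to $Q$ that
were created in $\mathcal B$ or in its iterated sub-blocks.

\medskip\noindent
\emph{Claim 2.} Let $\mathcal B=(X,Y,\Sigma)$ be a block of size $m$ at a node
$u$ of depth $i$. Put $v=w_{i+1}\dots w_c$, and suppose that the record
$\sigma$ of $Q$ in $\mathcal B$ has $k$ messages left. Then
\begin{equation}\label{eq.weak}
N(\mathcal B)\le mS_k(v).
\end{equation}
If $k\ge1$, let $Z$ be the speaker's side, and let $Z^+$ consist of those
$z\in Z$ for which $\phi_k(z,\sigma)$ appears during the visit to $u$. Then,
more strongly,
\begin{equation}\label{eq.strong}
N(\mathcal B)\le\mu\,|Z^+|\,S_k(v),\qquad\text{where }\mu=m/|Z|.
\end{equation}

If $k=0$, every pair in $X\times Y$ solved by $Q$ has $y=\phi_0(x,\sigma)$.
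Hence $N(\mathcal B)\le|X|=mS_0(v)$. For $k\ge1$ we prove \eqref{eq.strong}
by induction from the leaves. At a leaf, $\mu=S_k(v)=1$ and each $z\in Z$ lies
in one pair. Since $\sigma$ was stalled when the visit began, that pair can be
charged to $Q$ only if $z\in Z^+$.

Now let $i<c$, and write $v=w_{i+1}v'$. For a sub-block $\mathcal B'$, let
$Z'\subseteq Z$ be its side belonging to the party $L_k$. The ratio $\mu'$ of
its size to $|Z'|$ is the same for all sub-blocks: it is $2\mu$ if
$w_{i+1}=L_k$, and $\mu$ otherwise. Let each $z\in Z'$ \emph{pay}
\[
\begin{cases}
\mu'S_{k-1}(v')&\text{if $\phi_k(z,\sigma)$ appears before the visit to the
node of $\mathcal B'$,}\\
\mu'S_k(v')&\text{if it appears during that visit,}\\
0&\text{otherwise.}
\end{cases}
\]
These payments sum to at least $N(\mathcal B')$. If the record of $Q$ in
$\mathcal B'$ is still $\sigma$, this is \eqref{eq.strong} for $\mathcal B'$.
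If the record is longer, then it has at most $k-1$ messages left, and the
first case applies to all of $Z'$. The assertion then follows from
\eqref{eq.weak} for $\mathcal B'$ and monotonicity of $S_k$ in $k$.

Only elements of $Z^+$ pay anything. So it suffices to show that each pays at
most $\mu S_k(v)$ over all sub-blocks of $\mathcal B$. We use \eqref{eq.rec}.

If $w_{i+1}=L_k$, then $Z$ is the side that was split. Each $z$ lies in at
most one sub-block at the two children together. It pays at most
$2\mu S_k(v')=\mu S_k(v)$.

If $w_{i+1}=L_{k-1}$, then $z$ lies in at most one sub-block at each child.
Its value does not appear before the visit to $u0$, which begins at the same
time as the visit to $u$. If the value appears during the visit to $u0$, then
$z$ pays at most $\mu S_k(v')$ there and at most $\mu S_{k-1}(v')$ at $u1$.
If it appears during the visit to $u1$, then $z$ pays at most $\mu S_k(v')$
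in all. In both cases the total is at most
$\mu(S_k(v')+S_{k-1}(v'))=\mu S_k(v)$. This proves Claim~2.

\medskip
By Claim~2 at the root, each scheme is charged at most $m_0S_r(w)$ pairs.
So fewer than $Dm_0S_r(w)\le2^{c-1}m_0$ pairs are charged in all. But the
blocks at each of the $2^c$ leaves have total size at least
$(1-1/(2c))^cm_0\ge m_0/2$. So at least $2^{c-1}m_0$ pairs were created, and
all of them were charged. This is a contradiction.
\end{proof}

\begin{corollary}\label{co.hier}
Let $r\ge1$, $s\ge0$ and $c=(r+1)(s+2+\lceil\log(r+1)\rceil)$. For every $n$
there are $x,y$ of length $n$ with
\[
\PCC^{O(1)}_{r+1}(x,y)\le c+O(\log c),\qquad
\PCC^s_r(x,y)\ge n/2^{s+2}-O(c\log c).
\]
\end{corollary}

\begin{proof}
Let $q=c/(r+1)$ and $w=L_{r+1}^qL_r^q\dots L_1^q$. A set of positions that
meets all $r+1$ runs spells a word with $r+1$ rounds. Hence
$S_r(w)\le(r+1)2^{c-q}\le2^{c-s-2}$. If the number $l$ of
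Theorem~\ref{th.main} is not positive, take $x=y$. Otherwise apply the theorem.
The first speaker reads $r$ and $s$ from its input and announces them in a
self-delimiting code at the start of its first message. The parties then run
the protocol of (a). The combined protocol is computable from $n$ and the
parity of $r$.
\end{proof}

The value of $c$ is nearly optimal. By (3), if $r+1$ rounds and $c$ bits
suffice at complexity $O(1)$, then $r$ rounds and $c$ bits suffice at
complexity $c/(r+1)+O(\log c)$.

\subsection{Hard-wiring is the best way to save rounds}
A similar threshold exists for every pattern, and it is given by $d_r(w)$.

\begin{corollary}\label{co.pattern}
Theorem~\ref{th.main} applies to every word $w$ of length $c$ whenever
\[
0\le s\le d_r(w)-\log\binom{c+r}{r}-2 .
\]
The resulting pair satisfies $\PCC^s_r(x,y)\ge n/2^{s+2}-O(c\log c)$, whereas
$\PCC_r^{d_r(w)+O(r\log c)}(x,y)\le c$.
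\end{corollary}

\begin{proof}
Every set counted by $S_r(w)$ avoids the misplaced letters of some cut, and
there are $\binom{c+r}r$ cuts. Thus
$S_r(w)\le\binom{c+r}r2^{c-d_r(w)}\le2^{c-s-2}$. For the upper bound apply (2)
to the protocol of (a). That protocol need not be hard-wired, since each
party can compute it from its own input.
\end{proof}

\begin{corollary}\label{co.half}
Let $c$ be even, $r\ge1$, and
$0\le s\le(c-r-1)/2-\log\binom{c+r}r-2$. For every $n$ there are $x,y$ of
length $n$ with
\[
\PCC^{O(1)}(x,y)\le c+O(\log c),\qquad
\PCC^s_r(x,y)\ge n/2^{s+2}-O(c\log c).
\]
\end{corollary}

\begin{proof}
Take $w=(AB)^{c/2}$. In any cut, a factor of length $j$ has at least $(j-1)/2$
misplaced letters. Hence $d_r(w)\ge(c-r-1)/2$, and Corollary~\ref{co.pattern}
applies. Alice announces $c,r,s$ as in the proof of Corollary~\ref{co.hier}.
\end{proof}

For $r=o(c)$ this allows $s=(1/2-o(1))c$. By (2), complexity
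$c/2+O(\log c)$ already suffices to deliver $y$ in a single round of
$c+O(\log c)$ bits.

\subsection{The lower bound cannot be much larger}
The pairs of Theorem~\ref{th.main} satisfy $C(y|x)\le c+O(1)$, since $x$ and
the conversation determine $y$. The following variant of Muchnik's theorem
therefore shows that the term $n/2^{s+2}$ is optimal up to changing $s$ by
$O(\log c)$, even for one round. The matching procedure in its proof is from
\cite{MRS}.

\begin{theorem}\label{th.upper}
For all $x,y$ of length $n$, all $s\ge1$ and all $k>C(y|x)$,
\[
\PCC_1^{s+O(\log(s+k))}(x,y)\le2n/2^s+2k+3 .
\]
\end{theorem}

\begin{proof}
Put $D=2^s$ and $e=\lceil(n+s+k+1)/(D-1)\rceil$. There are at most $2^{nt}$
sets $T\subseteq\zo^n$ of size $t$. By Lemma~\ref{lem.hash}, the probability
that $|\Gamma(T)|<|T|$ for some $T$ of size at most $2^k$ is at most
$\sum_{t=1}^{2^k}2^{-t}<1$. Fix the first family $h_1,\dots,h_D$ for which
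this does not happen.

Alice enumerates the fewer than $2^k$ strings $z$ of length $n$ with
$C(z|x)<k$, and feeds them into the first of $k$ layers. A layer assigns to an
arriving $z$ the first pair $(i,h_i(z))$ that it has not used yet. If there is
none, it passes $z$ to the next layer. Let $T$ be the set of strings that a
layer passes on. The layer has used all of $\Gamma(T)$, so it has kept at
least $|T|$ strings. Thus each layer passes on at most half of what it
receives, and every string is kept by some layer.

Hard-wire $s$, $k$, the layer that keeps $y$, and the index $i$ used for $y$
there. Bob sends $h_i(y)$. Alice waits until that layer assigns the pair
$(i,h_i(y))$, and outputs the string that receives it. The message has length
$k+e\le2n/2^s+2k+3$.
\end{proof}

\section{Summary of results for comparison}
In each line the upper bound holds for all pairs satisfying the hypothesis,
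and the lower bound holds for some such pair. We suppress changes of $c$ and
$s$ by $O(\log(c+s))$ and additive terms $O(c\log c)$ in the cost.
\begin{itemize}
\item If $\CC^{O(1)}(x,y)\le c$, the largest value of $\PCC^s_1(x,y)$ is
$\min\{n,2^c\}/4^s$ (Theorems~\ref{th.total} and~\ref{th.totalupper}).
\item If $\PCC^{O(1)}_{r+1}(x,y)\le c$, the largest value of $\PCC^s_r(x,y)$
is $n/2^s$ for $s<c/(r+1)$, and at most $c$ for $s>c/(r+1)$
(Corollary~\ref{co.hier}, Theorem~\ref{th.upper} and (3)).
\item If $\PCC^{O(1)}(x,y)\le c$ and $r$ is fixed, the largest value of
$\PCC^s_r(x,y)$ is $n/2^s$ for $s<c/2$, and at most $c$ for $s>c/2$
(Corollary~\ref{co.half}, Theorem~\ref{th.upper} and (2)).
\end{itemize}
For a general pattern, Corollary~\ref{co.pattern} locates the threshold only
to within $O(r\log c)$. We do not know its exact position when $r$ is
comparable to $c$.

\section{Protocols using help bits}
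In \cite{BKVV} a protocol may also receive help strings $h_A\in\zo^a$ and
$h_B\in\zo^b$, appended to the inputs of Alice and Bob. They may depend on the
whole pair $(x,y)$. Let $\PCC^{s,a,b}_r(x,y)$ be the resulting measure,
minimized over the help strings as well. Theorem~9 of \cite{BKVV} gives a
one-way bound of about $n/2^{2s+a+2b}$, against a two-way cost of
$2^{s+a+b}\log(2k)+1$ with $n=(2^{s+a+b}+1)k$. Both our separations extend to
this setting, and their cheap protocols use no help.

\begin{theorem}
(i) Theorem~\ref{th.main} and Corollaries~\ref{co.hier} and~\ref{co.half}
hold with $\PCC^{s,a,b}_r$ in place of $\PCC^s_r$ and with $s+a+b$ in place of
$s$ in all numerical conditions and bounds. The numbers $a,b$ are added to the
parameters of the protocol and to the prefix of the inputs.

(ii) For all $n,c,s,a,b$ with $2^c\le n$ there are $x,y$ of length $n$ with
\[
\CC^{O(1)}_2(x,y)\le c+O(\log c),\qquad
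\PCC^{s,a,b}_1(x,y)\ge2^{c-2s-a-2b-5}-a-2 .
\]
\end{theorem}

\begin{proof}
Apply the construction of (1) to the extended inputs, and then fix the two help
strings in every possible way. This gives fewer than $D=2^{s+a+b+1}$ schemes.

For (i), repeat the proofs with this list. The prefix now ends in
$1^s0\,1^a0\,1^b0$ and has length at most $4c+2$. The estimate \eqref{eq.room}
has room for the two extra bits, since $2Dr\le2Dc-4$.

For (ii), repeat the proof of Theorem~\ref{th.total} with this $D$ and with
$m=2^{c-3}/D$. The input $x$ now records $s+a+b$ in place of $s$. Bob's message
does not depend on $h_A$, so the schemes have fewer than $E=2^{s+b+1}$
different message functions. Put $l=m/E-a-2$, which is the claimed bound.
There are at most $2^{lE}$ classes, so one of them has at least
$2^{(a+2)E}\ge2^a4^E\ge3D$ members. The rest of the proof is unchanged.
\end{proof}

As observed in \cite{BKVV}, one help bit and one more communicated bit make the
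total protocol in (ii) correct on all inputs: the bit says whether to run it or
to send $y$ in full. Taking $c=\lfloor\log n\rfloor$, we keep the one-way bound
of \cite[Theorem 9]{BKVV} up to a constant factor and an additive term $a+2$.
The two-way cost falls to $\log n+O(\log\log n)$, whatever the values of
$s$, $a$ and $b$.

\end{document}
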